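# Stability of the Elgindi–Pasqualotto blow-up profile in the fundamental model of the Boussinesq equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgindi and Pasqualotto constructed singular $C^{1,\alpha}$ solutions of the Boussinesq equations by perturbing a self-similar solution of a limiting model. With computer assistance, they proved that zero is an algebraically simple eigenvalue of the linearized model. They left open whether the profile is unstable. We show that the only eigenvalues in the closed unstable half-plane are the two produced by symmetries, and that both are algebraically simple. We deduce that the blow-up is linearly and nonlinearly asymptotically stable in the model, modulo these symmetries. The proofs use no computer assistance. They include a short proof of a stronger form of the inequality that Elgindi and Pasqualotto verified by computer.

## 1. Introduction

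### 1.1. The model

For $\theta\in[0,\pi/2]$ put
$$\gamma=\tan\theta,\quad D=\gamma\partial_\gamma,\quad v=\cos^2\theta,\quad w=\sin^2\theta,\quad \langle g\rangle=\frac2\pi\int_0^{\pi/2}g\,d\theta .$$
Note that $Dw=-Dv=2vw$. In its "good unknowns", the fundamental model of [EP1] is the following system for $P(t,R)$ and $G_i(t,R,\theta)$:
$$
\begin{aligned}
&\partial_tP=\tfrac14LP,\qquad L=2\int_R^\infty\langle G_1\rangle\frac{dR'}{R'},\\
&\partial_tG_1+L(D+1)G_1=2PG_2,\\
&\partial_tG_2+L(D+\tfrac74)G_2=\tfrac12Pv\,(G_1-\langle G_1\rangle).
\end{aligned}\tag{1}
$$

To fix normalizations, we recall its formal origin. Let $\psi$ be the stream function and $\rho$ the temperature, and let $R=|x|^\alpha$. To leading order as $\alpha\to0$, write
$$\partial_{12}\psi=-\tfrac12L,\quad\partial_1\rho=-P^2,\quad(\partial_{11}+\partial_{22})\psi=\alpha\Omega,\quad\partial_{22}\psi=\alpha\zeta,\quad\partial_2\rho=\alpha H.$$
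The Boussinesq equations give
$$\partial_tP=\tfrac14LP,\qquad(\partial_t+LD)\Omega=H,\qquad(\partial_t+LD+\tfrac12L)H=P^2\zeta.$$
The identity $x\cdot\nabla\partial_{12}\psi=x_1\partial_2\partial_{11}\psi+x_2\partial_1\partial_{22}\psi$ gives $-\frac12R\partial_RL=\partial_\gamma\Omega-\partial_\theta\zeta$. By odd symmetry, $\zeta$ vanishes on both axes. Setting $G_1=\partial_\gamma\Omega$ and $G_2=\partial_\gamma H/(2P)$ yields (1).

On pairs $g=(g_1,g_2)$ of functions of $\theta$, define
$$\mathsf T=\operatorname{diag}(4D+4,\,4D+7),\qquad \mathsf Cg=\big(g_2,\ 130v(g_1-\langle g_1\rangle)\big),\qquad A=2+\mathsf T-\mathsf C.$$
The operator $A$ is called $L_\theta$ in [EP1, EP2]. Let $\Gamma$ be the solution of $A\Gamma=0$ with $\langle\Gamma_1\rangle=2$. We construct it explicitly in Section 3. Put
$$F=\tfrac12(\mathsf T+1)\Gamma,\qquad \phi(t)=\big\langle (e^{-tA}F)_1\big\rangle .$$

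A *frame* is a pair $t_*,\kappa>0$. In a given frame, set
$$\tau=t_*-t+\kappa R,\qquad z=\frac{\kappa R}{t_*-t},\qquad s=\log\frac{t_*}{t_*-t},$$
and define $U=(n,g)$ by
$$P=\frac{\sqrt{130}}\tau(1+n),\qquad (G_1,\,2\sqrt{130}\,G_2)=\frac{\kappa R}{\tau^2}(\Gamma+g).$$
Then $L=4(1+u)/\tau$, where
$$u=u[U]=(1+z)\int_z^\infty\frac{\ell(U(y))}{(1+y)^2}\,dy,\qquad \ell(U)=\tfrac12\langle g_1\rangle.\tag{2}$$
With $\mathsf d=\tau\partial_t=(1+z)(\partial_s+z\partial_z)$, the model becomes
$$\mathsf dn=u(1+n),\qquad \mathsf dg+\big(2+(1+u)\mathsf T-(1+n)\mathsf C\big)(\Gamma+g)=0.\tag{3}$$

The solution $U=0$ is the Elgindi–Pasqualotto blow-up. The linearization about it is $\partial_sU+\mathfrak LU=0$, where
$$\mathfrak LU=z\partial_zU+\frac{\mathbf AU-u[U]\,\mathbf b}{1+z},\qquad \mathbf A(n,g)=\big(0,\ Ag-n(2F+\Gamma)\big),\qquad\mathbf b=(1,\ \Gamma-2F).$$

From now on $x=z/(1+z)$. Varying $\kappa$ and $t_*$ produces the two symmetry modes
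$$U_0=\big(x,\ (2x-1)\Gamma\big),\qquad U_1=(1-x)(1,\ 2\Gamma),\qquad (j+\mathfrak L)U_j=0.$$

### 1.2. Previous results

To my knowledge, the best results on this profile are the following.

* In [EP1], Elgindi and Pasqualotto construct $\Gamma$, prove that it attracts the angular flow $e^{-tA}$, and obtain stability of the blow-up with an unspecified finite codimension. They were not able to prove coercivity of the linearization, and they note that the singularity might be dynamically unstable.
* In [EP2, Theorem 1.1], they prove that $\ker\mathfrak L$ is one-dimensional and that $\ker\mathfrak L\cap\operatorname{ran}\mathfrak L=\{0\}$. They reduce this to the inequality
$$\Upsilon(t):=\phi(t)-\int_0^te^{r-t}\phi(r)\,dr>0,$$
which they prove with computer assistance. In the introduction of [EP1] they ask for a simple analytical proof.

The earlier $C^{1,\alpha}$ singularities of [E, CH] rely on angular irregularity or on a boundary, and their stability was proved by coercivity [EGM, CH]. The recent works [R1, R2] prove finite-codimension stability for other profiles. None of these results applies to $\mathfrak L$.

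### 1.3. New results

Let
$$Y=\{g=g(0)+wk:\ k\in C[0,\pi/2]\},\qquad\|g\|_Y=|g(0)|+\|k\|_\infty .$$
This Banach algebra contains every continuous function that is even and $C^2$ near $\theta=0$. The dilations $g\mapsto g(e^r\gamma)$ form a strongly continuous group on $Y$ with generator $D$. Let $Y_1$ be the domain of $D$, with the graph norm. Set $E=\mathbb C\times Y^2$ and $E_1=\mathbb C\times Y_1^2$. All transport equations are understood in integrated form along characteristics.

Given $\lambda$ with $\operatorname{Re}\lambda>-1$, call $U\in C([0,\infty);E)$ *admissible* if the improper integral in (2) converges and
$$\|U(z)-U(0)\|=o(z^{-\operatorname{Re}\lambda})\quad\text{as }z\to0 .$$
The second condition is automatic when $\operatorname{Re}\lambda\ge0$. Define
$$\Delta(p)=(p+1)^2+p\int_0^\infty e^{-pt}\phi(t)\,dt .$$

**Theorem 1 (mode stability).**

(a) The function $\Delta$ extends holomorphically to $\operatorname{Re}p>-4$. There is $\delta_0>0$ such that $\Delta$ has no zero in $\operatorname{Re}p>-\delta_0$.

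(b) Let $\operatorname{Re}\lambda>-1$. The equation $(\lambda+\mathfrak L)U=0$ has a nonzero admissible solution if and only if
$$\lambda(\lambda-1)\Delta(\lambda)=0 .$$
The solution is then unique up to a scalar.

(c) For $j=0,1$, the equation $(j+\mathfrak L)V=U_j$ has no admissible solution.

The case $\lambda=0$ of (b) and (c) is the assertion of [EP2, Theorem 1.1], written in the good unknowns. That theorem is stated in a weighted Sobolev space, and its proof begins by passing to bounded $C^2$ functions. In the symmetry class considered, admissibility requires less; see also Remark 9.

Now fix $0<\beta<\frac12$ and $0<\delta<\min(\beta,\delta_0)$. Let $\mathcal X$ be the space of $U\in C([0,\infty);E)$ such that $U(0)\in E_1$ and $z^{-\beta}(U(z)-U(0))\to0$ as $z\to0$ and as $z\to\infty$. Its norm is
$$\|U\|_{\mathcal X}=\|U(0)\|_{E_1}+\sup_{z>0}z^{-\beta}\|U(z)-U(0)\|_E .$$

**Theorem 2 (linear stability).** The operator $-\mathfrak L$ generates a strongly continuous semigroup on $\mathcal X$. Its spectrum in $\operatorname{Re}\lambda\ge-\delta$ consists of the algebraically simple eigenvalues $0$ and $1$. There are bounded linear functionals $\pi_0,\pi_1$ such that
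$$\big\|e^{-s\mathfrak L}U-\pi_0(U)U_0-e^s\pi_1(U)U_1\big\|_{\mathcal X}\le Ce^{-\delta s}\|U\|_{\mathcal X}\qquad(s\ge0).$$

**Theorem 3 (nonlinear stability).** There are $\varepsilon_0,C>0$ with the following property. Suppose that the data for (1) at $t=0$ are given in the frame $(1,1)$ by a real-valued $U^{\rm in}=(n^{\rm in},g^{\rm in})\in\mathcal X$ with
$$\varepsilon:=\|U^{\rm in}\|_{\mathcal X}+\sup|n^{\rm in}|\le\varepsilon_0 .$$
Then there are a frame with $|t_*-1|+|\kappa-1|\le C\varepsilon$ and a solution of (1) on $[0,t_*)$ with these data such that, in this frame,
$$\|U(s)\|_{\mathcal X}\le C\varepsilon e^{-\delta s}\qquad(s\ge0).$$
In particular, $(t_*-t)L(t,0)\to4$ as $t\to t_*$.

**Theorem 4 (positivity).** We have $\phi(0)\ge\frac73$ and $\phi'>0$. Consequently $e^t\Upsilon(t)$ is increasing, and $\Upsilon(t)\ge\frac73e^{-t}$ for all $t\ge0$.

Like [EP2], these theorems concern the model at $\alpha=0$. We do not prove stability for the full Boussinesq equations at $\alpha>0$.

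The proof has three main steps. A Hilbert transform in $\gamma$ turns $A$ into a local operator with an invariant cone, so that $d\phi$ is a positive measure. Three explicit exponential moments of this measure then exclude unstable zeros of $\Delta$. Finally, a power series in $x$ reduces the full eigenvalue problem to $\Delta$.

*A note on normalization.* Starting from (1), the substitution in [EP2, §1.2] gives the reduced operator $\mathscr L_0$ with $+\frac12\Gamma\langle q_1\rangle$ and $F$ in place of the printed $-\frac12\Gamma\langle q_1\rangle$ and $\frac12F$. The plus sign is the one used there to compute $\Upsilon$, and that argument does not depend on the positive factor. We do not use $\mathscr L_0$.

## 2. The angular semigroup

Since $\mathsf C$ is bounded, $-A$ generates a strongly continuous group on $Y^2$. Write $\bar g=g-g(0)$ and set
$$K_1=\frac{13\bar g_1}{\gamma^2},\qquad K_2=\frac{\bar g_2}{\gamma^2},\qquad I_i=\frac2\pi\int_0^\infty K_i\,d\gamma,\qquad \mathcal I=I_1+I_2 .$$
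The invariant $\mathcal I$ was found in [EP1]. The following proof is essentially the argument of [EP2, §4.1].

**Lemma 5.** The functional $\mathcal I$ is conserved by $e^{-tA}$. If $\mathcal I(g)=0$, then $\|e^{-tA}g\|\le Ce^{-4t}\|g\|$ for $t\ge0$.

*Proof.* By density we may take $g\in Y_1^2$. The evolution of $K$ is
$$(\partial_t+4D+14)K_1=13K_2,\qquad(\partial_t+4D+17)K_2=10v\big(K_1-\langle K_1\rangle+I_1\big).\tag{4}$$
Integration in $\gamma$ gives
$$I_1'=-I_2'=-10I_1+13I_2.\tag{5}$$
Thus $\mathcal I$ is conserved. If $\mathcal I=0$, then $I_1(t)=e^{-23t}I_1(0)$.

Subtracting the values at $\gamma=0$ in (4) gives
$$(\partial_t+4D+14)\bar K_1=13\bar K_2,\qquad(\partial_t+4D+17)\bar K_2=10\big(v\bar K_1+w\langle\bar K_1\rangle-wI_1\big).$$
Hence $N=\|\bar K_1\|_\infty+\|\bar K_2\|_\infty$ satisfies $N'\le-4N+10|I_1|$, in the sense of upper Dini derivatives. So $N=O(e^{-4t}\|g\|)$.

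Next, the functions $k_i=K_i/v$ satisfy
$$(\partial_t+4D+17-8w)k_2=10\big(\bar K_1-\langle\bar K_1\rangle+I_1\big),\qquad(\partial_t+4D+14-8w)k_1=13k_2 .$$
The damping coefficients are at least $9$ and $6$. Therefore $\|k_2\|_\infty$, and then $\|k_1\|_\infty$, are $O(e^{-4t}\|g\|)$.

Finally, the values $a_i=g_i(t,0)$ satisfy $a_2'=-9a_2-130\langle\bar g_1\rangle$ and $a_1'=-6a_1+a_2$. They therefore obey the same bound. ∎

## 3. Localization and positivity

### 3.1. The Hilbert transform

Let
$$\mathcal HX(\gamma)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{X(\eta)}{\eta-\gamma}\,d\eta,\qquad [X]=\frac2\pi\int_0^\infty wX\,\frac{d\gamma}\gamma .$$
The operator $\mathcal H$ commutes with dilations. It maps $H^3_{\rm odd}(\mathbb R)$ boundedly into $H^3_{\rm even}(\mathbb R)$, which embeds in $Y$. The use of $\mathcal H$ to localize a fluid model goes back to [CLM]; see also [JSS].

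For odd $X$ we have
$$\langle\mathcal HX\rangle=[X],\qquad\mathcal H(vX)=v\big(\mathcal HX-\langle\mathcal HX\rangle\big).\tag{6}$$
The first identity follows from the antisymmetry of $\mathcal H$ and from $\mathcal Hv=-\gamma v$. The second follows from
$$\frac{v(\eta)-v(\gamma)}{\eta-\gamma}=-(\eta+\gamma)v(\eta)v(\gamma).$$

Define the local operator
$$A_0X=\big((4D+6)X_1-X_2,\ \ (4D+9)X_2-130vX_1\big).$$
Both $A_0$ and $A$ are bounded perturbations of $\mathsf T$, and by (6) the operator $\mathcal H$ intertwines the perturbations. Hence
$$e^{-tA}\mathcal H=\mathcal He^{-tA_0}\quad\text{on }H^3_{\rm odd}(\mathbb R)^2.\tag{7}$$

### 3.2. The profile

Let $\mathcal F={}_2F_1(\frac54,\frac{13}8;\frac{31}8;-\gamma^2)$. Its hypergeometric equation can be written as
$$(4D+10)(4D+13)\mathcal F=130v\mathcal F.$$
Let $f_1$ be a positive multiple of $\gamma\mathcal F$, and let $f_2=(4D+6)f_1$. Then $A_0f=0$. Euler's integral gives
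$$f_1=c\gamma\int_0^1\frac{r^{5/8}(1-r)^{5/4}}{(1+r\gamma^2)^{5/4}}\,dr,\qquad f_2=10c\gamma\int_0^1\frac{r^{5/8}(1-r)^{5/4}}{(1+r\gamma^2)^{9/4}}\,dr .$$
In particular,
$$f_1>0,\qquad f_2\ge10vf_1\qquad(\gamma>0).\tag{8}$$

Every $D^jf_i$ is smooth, odd and $O(|\gamma|^{-3/2})$ at infinity. It follows that all these functions lie in $H^3$. Choose $c$ so that $[f_1]=2$, and set $\Gamma=\mathcal Hf$. Then $A\Gamma=0$ and $\langle\Gamma_1\rangle=2$. Moreover, $\Gamma$ lies in the domain of every power of $D$.

Lemma 5 forces $\mathcal I(\Gamma)\ne0$. With $\Pi g=\mathcal I(g)/\mathcal I(\Gamma)$, it gives
$$\|e^{-tA}g-(\Pi g)\Gamma\|\le Ce^{-4t}\|g\|.\tag{9}$$
So $\ker A=\mathbb C\Gamma$, and $(p+A)^{-1}g-p^{-1}(\Pi g)\Gamma$ is holomorphic in $\operatorname{Re}p>-4$.

### 3.3. Proof of Theorem 4

We have $F=\mathcal H\tilde F$, where
$$\tilde F=\tfrac12(\mathsf T+1)f=\tfrac12(f_2,\ 130vf_1)-\tfrac12f .$$
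Integration by parts and (8) give
$$[f_2]=6[f_1]-8[vf_1]\ge12-\tfrac45[f_2].$$
Thus $[f_2]\ge\frac{20}3$, and $\phi(0)=\frac12[f_2]-1\ge\frac73$.

Let $X(t)=-e^{-tA_0}A_0\tilde F$. By (7) and (6),
$$\partial_t\,e^{-tA}F=\mathcal HX(t),\qquad\phi'(t)=[X_1(t)].\tag{10}$$
Using $A_0f=0$, we compute
$$X(0)=\big(\tfrac32f_2,\ \ 65v(8w-3)f_1\big).\tag{11}$$

Set $Z=X_2+(3+10v)X_1$. The equation $\partial_tX+A_0X=0$ becomes
$$
\begin{aligned}
(\partial_t+4D)X_1&=-(9+10v)X_1+Z,\\
(\partial_t+4D)Z&=(10v-6)Z+20vwX_1 .
\end{aligned}
$$
Along each characteristic this is a linear ODE with nonnegative off-diagonal coefficients. For $\gamma>0$ we have $X_1(0)>0$, and (8) gives
$$Z(0)\ge vf_1\big(520w-195+15(13-10w)\big)=370\,vwf_1\ge0 .$$
Therefore
$$X_1(t,\gamma)>0,\qquad Z(t,\gamma)\ge0\qquad(t\ge0,\ \gamma>0).\tag{12}$$
Hence $\phi'>0$. The remaining claims follow from $e^t\Upsilon(t)=\phi(0)+\int_0^te^r\phi'(r)\,dr$. ∎

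## 4. The zeros of $\Delta$

By Theorem 4, $\phi$ is the distribution function of a positive measure $\mu$ on $[0,\infty)$. This measure has an atom of mass $\phi(0)$ at $0$ and density $\phi'$. Since $\Pi AF=0$, (9) gives $\phi'=O(e^{-4t})$. Thus
$$M(p)=\int e^{-pt}\,d\mu(t)$$
is holomorphic for $\operatorname{Re}p>-4$, and
$$M(p)=p\big\langle((p+A)^{-1}F)_1\big\rangle,\qquad\Delta(p)=(p+1)^2+M(p).\tag{13}$$

**Lemma 6.** We have
$$\int d\mu=\frac{237}{23},\qquad\int e^{-4t}d\mu=\frac{113}{19},\qquad\int e^{4t}d\mu\le\frac{1409}{19}.$$

*Proof.* By (5), $I_1(\Gamma):I_2(\Gamma)=13:10$. Integration by parts gives $I_i(Dg)=I_i(g)$. Since $F=((2D+\frac52)\Gamma_1,(2D+4)\Gamma_2)$, we obtain
$$\Pi F=\frac{13\cdot\frac92+10\cdot6}{23}=\frac{237}{46},$$
as in [EP2]. The total mass of $\mu$ is $\phi(\infty)=2\Pi F$.

For the other two moments, expand a solution of $\partial_tg+Ag=0$ as $g_i=a_i+b_i\gamma^2+o(\gamma^2)$. Then
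$$
\begin{aligned}
a_1'&=-6a_1+a_2,& a_2'&=-9a_2+130(a_1-\langle g_1\rangle),\\
b_1'&=-14b_1+b_2,& b_2'&=-17b_2+130b_1-130(a_1-\langle g_1\rangle).
\end{aligned}
$$
For the stationary solution $\Gamma$ this gives $(a_1,a_2,b_1,b_2)=\frac{65}{19}(1,6,-\frac12,-7)$. The coefficients of $F$ are therefore $\frac{65}{19}(\frac52,24,-\frac{13}4,-56)$.

Now take $g=e^{-tA}F$ and put
$$\Sigma=13a_1+a_2,\qquad\Lambda=12(13b_1+b_2)+13(5a_1+a_2).$$
The four equations give
$$\Sigma'=4\Sigma-130\phi,\qquad\Lambda'=-4\Lambda-130\phi,$$
with
$$\Sigma(0)=\frac{65}{19}\cdot\frac{113}2,\qquad\Lambda(0)=-\frac{65}{19}\cdot\frac{1409}2 .$$
By (9), $\Sigma$ is bounded. Hence $\Sigma(0)=130\int_0^\infty e^{-4t}\phi\,dt$, which says that $M(4)=113/19$.

Differentiating the equation for $\Lambda$ and integrating against $e^{4t}$ gives
$$e^{4t}\Lambda'(t)=130\Big(\frac{1409}{19}-\int_{[0,t]}e^{4r}d\mu(r)\Big).$$
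It remains to prove that $\Lambda'\ge0$.

Let $N=13X_1+X_2=Z+10wX_1$. This function is smooth and odd in $\gamma$. The equation for $X$ shows that $\partial_\gamma N(t,0)$ is constant in $t$. It vanishes at $t=0$ by (11), because $f_2'(0)=10f_1'(0)$. So $N=O(\gamma^3)$ at $0$. The identity
$$\frac1{\eta-\gamma}=\frac1\eta+\frac\gamma{\eta^2}+\frac{\gamma^2}{\eta^2(\eta-\gamma)}$$
then shows that the $\gamma^2$-coefficient of $\mathcal HN$ is $\frac2\pi\int_0^\infty N\gamma^{-3}d\gamma$.

Also $\mathcal HX_i(0)=\frac2\pi\int_0^\infty X_i\,d\gamma/\gamma$ and $5X_1+X_2=Z+(2-10v)X_1$. By (10) and (12),
$$\Lambda'=\frac2\pi\int_0^\infty\Big(\big(12\gamma^{-2}+13\big)Z+(26-10v)X_1\Big)\frac{d\gamma}\gamma\ge0 .\qquad∎$$

**Lemma 7.** For all $t\ge0$,
$$1-\cos\omega t\le\tfrac58\sinh2t\quad(0\le\omega\le\sqrt6),\qquad\quad\frac{\sin\omega t}\omega\le\tfrac{11}{24}(1-e^{-4t})\quad(\omega\ge\sqrt6).$$

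*Proof.* We first claim that
$$1-\cos\xi\le\frac{\xi^2/2}{1+\xi^2/12}.$$
For $\xi^2\ge6$ the right side is at least $2$. For $\xi^2\le6$, use the Taylor bound $1-\cos\xi\le\frac{\xi^2}2(1-\frac{\xi^2}{12}+\frac{\xi^4}{360})$ together with
$$\Big(1+\frac{\xi^2}{12}\Big)\Big(1-\frac{\xi^2}{12}+\frac{\xi^4}{360}\Big)=1-\frac{\xi^4}{240}\Big(1-\frac{\xi^2}{18}\Big)\le1 .$$

The claimed bound is increasing in $\xi^2$. With $y=2t$ and $\omega^2\le6$, it gives $1-\cos\omega t\le\frac34y^2/(1+y^2/8)$. On the other hand,
$$\Big(1+\frac{y^2}8\Big)\frac{\sinh y}y\ \ge\ 1+\frac{7y^2}{24}+\frac{7y^4}{240}\ \ge\ \frac{53}{60}+\frac{49y^2}{120}\ \ge\ \frac65y .$$
Here we used $y^4\ge4y^2-4$, and then $4\cdot\frac{53}{60}\cdot\frac{49}{120}=\frac{2597}{1800}>\frac{36}{25}$. The first inequality of the lemma follows.

For the second, the maximum of $\sin\xi-\xi/3$ on $\xi\ge0$ is $\frac13(2\sqrt2-\arccos\frac13)<0.535$. So for $\omega\ge\sqrt6$,
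$$\frac{\sin\omega t}\omega\le\min\{t,\ \tfrac t3+0.22,\ 0.41\}.$$
The right side is piecewise linear, with corners at $(0.33,0.33)$ and $(0.57,0.41)$. The function $\frac{11}{24}(1-e^{-4t})$ is concave, increasing, and zero at $0$. It therefore suffices to compare the two functions at the corners. Since $e^{1.32}>3.7$ and $e^{2.28}>9.7$, its values there exceed $0.334$ and $0.411$. ∎

**Proof of Theorem 1(a).** Lemma 6 gives
$$\int(1-e^{-4t})\,d\mu=\frac{1904}{437},\qquad\int(e^{4t}-1)\,d\mu\le\frac{27904}{437}.$$
We have $(1-e^{-4t})(e^{4t}-1)=4\sinh^22t$ and $1904\cdot27904<7290^2$. By Cauchy–Schwarz,
$$\int\sinh2t\,d\mu<\frac{3645}{437}<8.35 .$$

For $0\le\omega\le\sqrt6$, Lemma 7 now gives
$$\operatorname{Re}\Delta(i\omega)=\frac{260}{23}-\omega^2-\int(1-\cos\omega t)\,d\mu\ \ge\ \frac{122}{23}-\frac58\cdot8.35>0 .$$
For $\omega\ge\sqrt6$, it gives
$$\operatorname{Im}\Delta(i\omega)=2\omega-\int\sin\omega t\,d\mu\ \ge\ \Big(2-\frac{11}{24}\cdot\frac{1904}{437}\Big)\omega=\frac{4\omega}{1311}>0 .$$

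By conjugation symmetry, $\Delta(i\omega)\notin(-\infty,0]$ for every real $\omega$. The principal argument of $\Delta(i\omega)$ is therefore continuous. It tends to $\pm\pi$ as $\omega\to\pm\infty$, as does the argument of $(1+i\omega)^2$. Hence $\Delta(p)/(p+1)^2$ has winding number zero along the imaginary axis.

This quotient tends to $1$ uniformly as $|p|\to\infty$ in $\operatorname{Re}p\ge-\frac12$. By the argument principle, $\Delta$ has no zero in $\operatorname{Re}p\ge0$. It has only finitely many zeros in $\operatorname{Re}p\ge-\frac12$, so $\delta_0$ exists. ∎

## 5. The eigenvalue problem

Let $\operatorname{Re}\lambda>-1$. In the variable $x$, the equation $(\lambda+\mathfrak L)U=0$ consists of the system
$$\lambda U+(1-x)\big(xU'+\mathbf AU-u\mathbf b\big)=0,\qquad\big((1-x)u\big)'=-\ell(U),\tag{14}$$
and the boundary condition
$$(1-x)u(x)\to0\quad\text{as }x\to1.\tag{15}$$
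The substitution $(U,u)=(1-x)^\lambda(\tilde U,\tilde u)$ turns (14) into
$$(\lambda+x\partial_x+\mathbf A)\tilde U=\tilde u\,\mathbf b,\qquad(1-x)\tilde u'=(1+\lambda)\tilde u-\ell(\tilde U).\tag{16}$$

### 5.1. A series solution

For $\operatorname{Re}p>-4$ and $p\ne0$, let
$$\mathbf r(p)=(p+\mathbf A)^{-1}\mathbf b=\Big(\frac1p,\ \ \frac{2(1-p)}p(p+A)^{-1}F+\frac{p+1}{p^2}\Gamma\Big).$$
The function $p^2\mathbf r(p)$ is holomorphic with values in $E_1$ and never vanishes. Its value at $p=0$ is $(0,\frac{260}{23}\Gamma)$. By (13),
$$m(p):=p+1-\ell(\mathbf r(p))=\frac{p-1}{p^2}\,\Delta(p).\tag{17}$$

Comparing powers of $x$ shows that (16) is solved by
$$\tilde u=\sum_{j\ge0}c_jx^j,\qquad\tilde U=\sum_{j\ge0}c_j\,\mathbf r(\lambda+j)\,x^j,\qquad c_0=\lambda^2,\quad c_{j+1}=\frac{m(\lambda+j)}{j+1}\,c_j .$$
All coefficients are holomorphic in $\operatorname{Re}\lambda>-1$, because the factor $\lambda^2$ removes the poles at $0$.

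Write $c_j=\binom{\lambda+j}{j}\mathcal E_j(\lambda)$. By (17) and telescoping, for $j\ge2$,
$$\mathcal E_j(\lambda)=\lambda(\lambda-1)\,\frac{\lambda+j}{\lambda+j-1}\prod_{i=0}^{j-1}\frac{\Delta(\lambda+i)}{(\lambda+i+1)^2}.$$
Since $M$ is bounded on $\operatorname{Re}p\ge-1$, these functions converge locally uniformly to
$$\mathcal E(\lambda)=\lambda(\lambda-1)\prod_{i=0}^\infty\frac{\Delta(\lambda+i)}{(\lambda+i+1)^2}.\tag{18}$$

Locally uniformly in $\lambda$, we have $|\binom{\lambda+j}j|\le C(1+j)^{\operatorname{Re}\lambda}$, and $\mathbf r(\lambda+j)$ is bounded in $E_1$ for $j\ge1$. So both series converge for $|x|<1$. Let $(\mathcal U_\lambda,u_\lambda)$ be the corresponding solution of (14).

Since $\sum_j\binom{\lambda+j}jx^j=(1-x)^{-1-\lambda}$,
$$|(1-x)u_\lambda(x)-\mathcal E(\lambda)|\le C(1-x)^{1+\operatorname{Re}\lambda}\sum_j(1+j)^{\operatorname{Re}\lambda}\,|\mathcal E_j-\mathcal E|\,x^j .$$
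We also have $\sum_j(1+j)^{\operatorname{Re}\lambda}x^j\le C(1-x)^{-1-\operatorname{Re}\lambda}$ and $\mathcal E_j\to\mathcal E$. It follows that
$$(1-x)u_\lambda(x)\to\mathcal E(\lambda)\quad\text{as }x\to1,\tag{19}$$
locally uniformly in $\lambda$. By Cauchy's formula, the $\lambda$-derivatives converge as well.

### 5.2. Uniqueness

**Lemma 8.** Every continuous solution of (14) on $[0,1)$ with $U(x)-U(0)=o(x^{-\operatorname{Re}\lambda})$ is a multiple of $(\mathcal U_\lambda,u_\lambda)$.

*Proof.* The integrated form of the first equation in (16) is
$$\tilde U(x)=e^{-t(\lambda+\mathbf A)}\tilde U(xe^{-t})+\int_0^te^{-r(\lambda+\mathbf A)}\mathbf b\ \tilde u(xe^{-r})\,dr .$$
Let $x\to0$ and differentiate at $t=0$. This gives $\tilde U(0)\in E_1$ and $(\lambda+\mathbf A)\tilde U(0)=\tilde u(0)\mathbf b$.

If $\lambda\ne0$, then $\tilde U(0)=\tilde u(0)\mathbf r(\lambda)$. If $\lambda=0$, the first component gives $\tilde u(0)=0$. Applying $\Pi$ to the second gives $\tilde n(0)=0$, because $\Pi(2F+\Gamma)\ne0$. Then $\tilde g(0)\in\mathbb C\Gamma$. In either case, after subtracting a multiple of the series solution, we may assume that $\tilde U(0)=0$ and $\tilde u(0)=0$.

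Work on $[0,x_0]$ with $x_0<1$. Since $\tilde u$ is $C^1$, the quantity $N(x)=\sup_{0<y\le x}|\tilde u(y)|/y$ is finite. By hypothesis, $e^{-\lambda t}\tilde U(xe^{-t})\to0$ as $t\to\infty$. The first component of the integrated equation therefore gives
$$|\tilde n(x)|=\Big|\int_0^\infty e^{-\lambda r}\tilde u(xe^{-r})\,dr\Big|\le CxN(x).$$
Since $e^{-tA}$ is bounded for $t\ge0$, we obtain in the same way
$$\tilde g(x)=\int_0^\infty e^{-r(\lambda+A)}\big(\tilde n\,(2F+\Gamma)+\tilde u\,(\Gamma-2F)\big)(xe^{-r})\,dr .$$
Hence $\|\tilde g(x)\|\le CxN(x)$.

The second equation in (16) now gives $|\tilde u'(x)|\le CxN(x)$. So $N(x)\le C\int_0^xN(y)\,dy$, and Gronwall's inequality gives $N=0$. ∎

**Proof of Theorem 1(b) and (c).** By Lemma 8 and (19), the problem (14)–(15) has a nonzero admissible solution exactly when $\mathcal E(\lambda)=0$. That solution is a multiple of $\mathcal U_\lambda$. By part (a), the factors with $i\ge1$ in (18) do not vanish. This proves (b).

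Part (a) also shows that $0$ and $1$ are simple zeros of $\mathcal E$. The series give $\mathcal U_0=-\frac{260}{23}U_0$ and $\mathcal U_1=U_1$.

Suppose that $j\in\{0,1\}$ and that $(j+\mathfrak L)V=-\mathcal U_j$ with $V$ admissible. Differentiating (14) in $\lambda$ shows that
$$(V,u[V])-\partial_\lambda(\mathcal U_\lambda,u_\lambda)\big|_{\lambda=j}$$
solves (14) with $\lambda=j$. By Lemma 8, $u[V]=\partial_\lambda u_\lambda|_{\lambda=j}+cu_j$ for some constant $c$. Multiply by $1-x$ and let $x\to1$. This gives $0=\mathcal E'(j)$, a contradiction. ∎

**Remark 9.** For $\operatorname{Re}\lambda\ge0$, parts (b) and (c) remain true if $Y$ is replaced by the larger space
$$Y_*=\{a+\gamma^2K:\ a\in\mathbb C,\ K\in L^1(0,\infty)\},$$
which requires only that the integrals $I_i$ converge absolutely. Indeed, $I_1-\langle K_1\rangle=\frac2\pi\int wK_1\,d\gamma$. So (4) preserves positivity as well as $I_1+I_2$, and is an $L^1$ contraction. It follows that $e^{-tA}$ is bounded on $Y_*^2$. By density, $e^{-tA}g\to(\Pi g)\Gamma$ there. Hence $\lambda+A$ is injective for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and $\ker A=\mathbb C\Gamma$. These are the only properties of the angular space used in Lemma 8.

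## 6. Linear stability

We use two standard facts [EN, IV.2.11, IV.2.12 and V.3.1].

* A compact perturbation of a generator does not change the essential growth bound $\omega_{\rm ess}$.
* If $a>\omega_{\rm ess}$, then the spectrum of the generator in $\operatorname{Re}\lambda\ge a$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the semigroup is $O(e^{as})$.

**Proof of Theorem 2.** Write $\mathfrak L=\mathfrak L_0-\mathcal K$, where $\mathcal KU=(1+z)^{-1}u[U]\,\mathbf b$.

The scalar function $(1+z)^{-1}u[U]$ is bounded and Lipschitz in $z$, with both constants at most $C\|U\|_{\mathcal X}$. After subtracting its value at $0$ and multiplying by $z^{-\beta}$, it is bounded by $C\min(z^{1-\beta},z^{-\beta})\|U\|_{\mathcal X}$. Since $\mathbf b\in E_1$, the Arzelà–Ascoli theorem shows that $\mathcal K$ is compact on $\mathcal X$.

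The flow of $-\mathfrak L_0$ is
$$S_0(s)U(z)=e^{-\sigma\mathbf A}U(ze^{-s}),\qquad\sigma=\log\frac{e^s+z}{1+z}\in[0,s].$$
By (9), $\|e^{-t\mathbf A}\|\le C(1+t)$. We treat separately the functions that vanish at $z=0$ and the constant functions.

If $U(0)=0$, then
$$\|S_0(s)U\|_{\mathcal X}\le C(1+s)e^{-\beta s}\|U\|_{\mathcal X}.$$
Strong continuity on this subspace follows by approximation with functions compactly supported in $(0,\infty)$.

If $U\equiv\mathbf e\in E_1$ is constant, then $S_0(s)U\in\mathcal X$, and $S_0(s)U\to U$ as $s\to0$. Both facts follow from $0\le s-\sigma\le s\min(z,1)$.

Suppose in addition that $\mathbf e=(0,g)$ with $\Pi g=0$. Then (9) gives $\|e^{-s\mathbf A}\mathbf e\|_{E_1}\le Ce^{-4s}\|\mathbf e\|_{E_1}$. It also gives
$$\|e^{-\sigma\mathbf A}\mathbf e-e^{-s\mathbf A}\mathbf e\|_E\le C\|\mathbf e\|_{E_1}\int_\sigma^se^{-t}dt\le\frac{Cz}{e^s+z}\|\mathbf e\|_{E_1}\le C(ze^{-s})^\beta\|\mathbf e\|_{E_1}.$$

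Thus $S_0$ is strongly continuous, and it is $O((1+s)e^{-\beta s})$ on a closed subspace of codimension two. Hence $-\mathfrak L$ generates a semigroup with $\omega_{\rm ess}\le-\beta$.

Its eigenvectors and generalized eigenvectors with $\operatorname{Re}\lambda\ge-\delta$ are admissible. The theorem now follows from Theorem 1 and the second fact above, with $a=-\delta$. ∎

## 7. Nonlinear stability

We prove Theorem 3. All spaces in this section are real. The term $u\mathsf Tg$ in (3) loses an angular derivative, so we first remove it.

**Step 1: a semilinear formulation.** Define $W=(\nu,h)$ by
$$\nu=\log(1+n),\qquad\Gamma+h=e^{\nu\mathsf T}(\Gamma+g).$$
We have
$$h(z)-h(0)=e^{\nu(z)\mathsf T}\big(g(z)-g(0)\big)+\big(e^{\nu(z)\mathsf T}-e^{\nu(0)\mathsf T}\big)\big(\Gamma+g(0)\big),$$
and there is a similar identity for the inverse map. Since $\Gamma+g(0)\in Y_1^2$, these identities show that $\|W\|_{\mathcal X}$ and $\|U\|_{\mathcal X}$ are comparable, provided $\sup|\nu|\le1$ and one of the two norms is at most $1$.

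For $r\in\mathbb R$, put $v_r=(1+e^{8r}\gamma^2)^{-1}=v/(v+e^{8r}w)$. Define
$$\ell_rg=\tfrac12\big\langle(e^{-r\mathsf T}g)_1\big\rangle=\frac1\pi\int_0^\infty v_rg_1\,d\gamma$$
and
$$\mathsf C_rg=e^re^{r\mathsf T}\mathsf Ce^{-r\mathsf T}g=\big(e^{-2r}g_2,\ \ 130v_r(e^{4r}g_1-2e^{8r}\ell_rg)\big).$$
The explicit formulas show that $\ell_r$ and $\mathsf C_r$ are smooth in $r$ in operator norm, both on $Y^2$ and on $Y_1^2$.

Since $\mathsf d\nu=u$, system (3) is equivalent to
$$(\partial_s+z\partial_z)\nu=\int_z^\infty\frac{\ell_\nu(\Gamma+h)-1}{(1+y)^2}\,dy,\qquad\mathsf dh+Ah=(\mathsf C_\nu-\mathsf C)(\Gamma+h).\tag{20}$$
The linear part of (20) is $J\mathfrak LJ^{-1}$, where $J(n,g)=(n,g+n\mathsf T\Gamma)$ is an isomorphism of $\mathcal X$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(r)=r$ for $|r|\le1$. For now, replace $(\ell_\nu,\mathsf C_\nu)$ in (20) by $\mathcal N(\nu)=(\ell_{\chi(\nu)},\mathsf C_{\chi(\nu)})$. The equation becomes
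$$\partial_sW+J\mathfrak LJ^{-1}W=\mathcal Q(W),\qquad\mathcal Q(W)=\Big(\int_z^\infty\frac{q_1(W(y))}{(1+y)^2}\,dy,\ \ \frac{q_2(W(z))}{1+z}\Big),\tag{21}$$
where
$$q(\nu,h)=\big(\mathcal N(\nu)-\mathcal N(0)\big)(\Gamma+h)-\nu\,\mathcal N'(0)\Gamma .$$

On both $E$ and $E_1$, the map $q$ is smooth and satisfies
$$q(0)=0,\qquad\|q'(W)\|\le C\|W\|,\qquad\|q''(W)\|\le C(1+\|W\|).$$
Let $W$ and $\hat W$ have $\mathcal X$-norm at most $\varrho\le1$. Put $d=q(W)-q(\hat W)$ and $\eta=\varrho\|W-\hat W\|_{\mathcal X}$. The mean value theorem gives
$$\|d(0)\|_{E_1}\le C\eta,\qquad\|d(z)-d(0)\|_E\le C\eta z^\beta\ \ (z\le1),\qquad\|d(z)\|_E\le C\eta z^{2\beta}\ \ (z\ge1).$$
It also gives $d(z)-d(0)=o(z^\beta)$ as $z\to0$. Since $2\beta<1$, it follows that $\mathcal Q$ takes values in $\mathcal X$ and
$$\|\mathcal Q(W)-\mathcal Q(\hat W)\|_{\mathcal X}\le C\varrho\,\|W-\hat W\|_{\mathcal X}.\tag{22}$$

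**Step 2: dependence of the data on the frame.** Let $\xi=(\xi_0,\xi_1)=(\kappa-1,t_*-1)$, and define $\vartheta(z)$ by
$$\frac1\vartheta=\frac{1-x}{t_*}+\frac x\kappa .$$
In the frame $(t_*,\kappa)$, the given data are
$$W^\xi(z)=\Big(\log\vartheta+\nu^{\rm in}(t_*z/\kappa),\ \ \ \kappa^{-1}\vartheta^{2+\mathsf T}\big(\Gamma+h^{\rm in}(t_*z/\kappa)\big)-\Gamma\Big).$$

This expression is affine in $W^{\rm in}$. Its linear part is bounded on $\mathcal X$, uniformly for small $\xi$, and is strongly continuous in $\xi$. For constant $W^{\rm in}\in E_1$, this holds because $\vartheta^{2+\mathsf T}h^{\rm in}$ is $C^1$ in $x\in[0,1]$ with values in $Y^2$, continuously in $\xi$. For $W^{\rm in}$ vanishing at $0$, boundedness is immediate, and continuity follows by approximation with compactly supported functions.

The term independent of $W^{\rm in}$ is smooth in $(x,\xi)$ with values in $E_1$. Also $\log\vartheta=\xi_0x+\xi_1(1-x)+O(|\xi|^2)$. Thus $\xi\mapsto W^\xi\in\mathcal X$ is continuous, and
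$$W^\xi=\xi_0JU_0+\xi_1JU_1+O(\varepsilon+|\xi|^2).\tag{23}$$

**Step 3: choice of the frame.** We use the Lyapunov–Perron method and remove the symmetry modes by adjusting the parameters, as in [D]. Let $S(s)=Je^{-s\mathfrak L}J^{-1}$. Let $\mathsf P$ be its spectral projection onto $\operatorname{span}(JU_0,JU_1)$. Consider
$$W(s)=S(s)(1-\mathsf P)W^\xi+\int_0^sS(s-r)(1-\mathsf P)\mathcal Q(W(r))\,dr-\int_s^\infty S(s-r)\mathsf P\mathcal Q(W(r))\,dr .$$

By Theorem 2 and (22), the right side is a contraction on a small ball for the norm $\sup_se^{\delta s}\|W(s)\|_{\mathcal X}$, provided $\varepsilon+|\xi|$ is small. The fixed point depends continuously on $\xi$ and satisfies
$$\|W(s)\|_{\mathcal X}\le C(\varepsilon+|\xi|)e^{-\delta s}.$$
It solves (21). Its initial value is $W^\xi$ exactly when
$$\mathsf PW^\xi+\int_0^\infty S(-r)\mathsf P\mathcal Q(W(r))\,dr=0 .$$

By (23), this condition has the form $\xi=\Xi(\xi)$, where $\Xi$ is continuous and $|\Xi(\xi)|\le C_1(\varepsilon+|\xi|^2)$. For small $\varepsilon$, Brouwer's theorem gives a solution with $|\xi|\le2C_1\varepsilon$.

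**Step 4: removal of the cutoff.** The first equation of (21) gives
$$|(\partial_s+z\partial_z)\nu|\le C\|W(s)\|_{\mathcal X}\le C\varepsilon e^{-\delta s}.$$
Initially $\sup|\nu|\le C\varepsilon$. Integrating along characteristics, we find $\sup|\nu(s)|\le C\varepsilon\le1$ for all $s$. The cutoff is therefore inactive, and $W$ solves (20).

By Step 1, $U$ solves (3) and $\|U(s)\|_{\mathcal X}\le C\varepsilon e^{-\delta s}$. Finally, (2) gives $(t_*-t)L(t,0)=4(1+u(s,0))\to4$. ∎
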